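\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\XX}{\mathscr X}
\newcommand{\EE}{\mathscr E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bu}{\mathbf u}
\newcommand{\ba}{\mathbf a}
\newcommand{\be}{\mathbf e}
\newcommand{\one}{\mathbf 1}
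\newcommand{\mob}{\boldsymbol\mu}
\newcommand{\vre}{\varepsilon}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\disp}{\operatorname{disp}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}
\title{Approximation vectors with prescribed denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shapira and Weiss found the joint limit law of the projected lattice, the displacement and the residue classes of the best approximations of a typical $\theta\in\R^d$. We show that the law of the lattice and the displacement is unchanged when the denominators are confined to an arbitrary set $A\subset\N$, such as the primes. The only condition is the necessary one, that the expected number $\Psi$ of such approximations tends to infinity. This holds in every dimension and for every norm, with error term $O(\Psi^{1/2}\log\log\Psi)$, and the exponent $1/2$ is sharp. We also extend their theorem on $\vre$-approximations to arbitrary sets of denominators and to all non-increasing approximating functions. The main tool is a large sieve inequality with a power saving for rational points weighted by their projected lattices.
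\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}
We study those approximation vectors of a typical $\theta\in\R^d$ whose denominators lie in a set chosen in advance. The setting is that of Shapira and Weiss \cite{SW}, and we recall it first.

Fix $d\ge1$ and a norm $\|\cdot\|$ on $\R^d$. Put $n=d+1$ and $\langle y\rangle=\min_{p\in\Z^d}\|y-p\|$. A vector $\bv=(p,q)\in\Z^d\times\N$ is a \emph{best approximation} of $\theta$ if $\|p-q\theta\|=\langle q\theta\rangle<\langle r\theta\rangle$ for all integers $0<r<q$. We list the best approximations as $\bv_k=(p_k,q_k)$, by increasing denominator. They belong to the set $\cV$ of primitive vectors in $\Z^d\times\N$. Three objects are attached to $\bv\in\cV$:
\begin{itemize}
\item the lattice $[\pi^{\bv}(\Z^n)]\in\XX_d=\SL_d(\R)/\SL_d(\Z)$, obtained by projecting $\Z^n$ along $\bv$ to $\R^d\times\{0\}$ and scaling to covolume one;
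\item the displacement $\disp(\theta,\bv)=q^{1/d}(p-q\theta)$;
\item the vector $\bv$ itself, viewed in the closure $\widehat\Z^n_{\rm prim}$ of the primitive vectors in the profinite group $\widehat\Z^n$.
\end{itemize}
By \cite[Thm.~1.1]{SW}, for Lebesgue a.e.\ $\theta$ the triples attached to $\bv_k$ equidistribute with respect to $\mu^{(\infty)}\times m_{\widehat\Z^n_{\rm prim}}$. Here $\mu^{(\infty)}$ is a probability measure on $\XX_d\times\R^d$ depending on the norm, and the second factor is the uniform measure. The third coordinate allows one to restrict $q_k$ to a residue class. It gives no information about a set of density zero, nor even about a general set of positive density.

Let $J_d(q)$ be the number of $p\in(\Z/q\Z)^d$ with $(p,q)$ primitive. For $A\subset\N$ put
\[
w(q)=\frac{J_d(q)}{q^{n}},\qquad \Psi_A(Q)=\sum_{q\in A,\ q\le Q}w(q).
\]
Let $\omega_q$ be the probability measure on $\widehat\Z^n_{\rm prim}$ obtained from Haar measure on $\widehat\Z^d\times\{q\}$ by conditioning on primitivity.

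\begin{theorem}\label{thm:best}
For any norm on $\R^d$ there is $c>0$ such that the following holds for every $A\subset\N$. If $\Psi_A$ is bounded, then for a.e.\ $\theta$ only finitely many $q_k$ lie in $A$. If $\Psi_A$ is unbounded, then for a.e.\ $\theta$:
\begin{enumerate}
\item As $Q\to\infty$,
\[
\#\{k:q_k\in A,\ q_k\le Q\}=c\,\Psi_A(Q)+O\big(\Psi_A(Q)^{1/2}\log\log\Psi_A(Q)\big).
\]
\item Along the indices with $q_k\in A$, the pairs $\big([\pi^{\bv_k}(\Z^n)],\disp(\theta,\bv_k)\big)$ equidistribute with respect to $\mu^{(\infty)}$.
\item If the measures $\Psi_A(Q)^{-1}\sum_{q\in A,\,q\le Q}w(q)\omega_q$ converge to a measure $\omega$, then along these indices the triples equidistribute with respect to $\mu^{(\infty)}\times\omega$.
\end{enumerate}
\end{theorem}

Given $\psi:\N\to[0,\infty)$, call $(p,q)\in\cV$ a \emph{$\psi$-approximation} of $\theta$ if $\psi(q)>0$ and $\|p-q\theta\|\le\psi(q)$. Put
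\[
w_\psi(q)=\frac{J_d(q)\psi(q)^d}{q^d},\qquad\Psi_\psi(Q)=\sum_{q\le Q}w_\psi(q).
\]
The $\vre$-approximations of \cite[Thm.~1.2]{SW} are the case $\psi(q)=\vre q^{-1/d}$.

\begin{theorem}\label{thm:psi}
Suppose that $\psi$ is bounded, $\Psi_\psi$ is unbounded, and
\begin{equation}\label{eq:growth}
q\,\psi(q)^d=O\big(1+\Psi_\psi(q)\big).
\end{equation}
Then for any norm and a.e.\ $\theta$, as $\bv=(p,q)$ runs through the $\psi$-approximations by increasing denominator, the pairs
\[
\Big([\pi^{\bv}(\Z^n)],\ \frac{p-q\theta}{\psi(q)}\Big)
\]
equidistribute with respect to the product of the invariant probability measure on $\XX_d$ and the uniform measure on the unit ball. If the measures $\Psi_\psi(Q)^{-1}\sum_{q\le Q}w_\psi(q)\omega_q$ converge to $\omega$, one may add the coordinate $\bv$ and the factor $\omega$.
\end{theorem}

\begin{remark}
Condition \eqref{eq:growth} holds for every $\psi$ with $\psi(q)=O(q^{-1/d})$, and so for $\vre$-approximations with denominators in any set. It also holds for every non-increasing $\psi$, since then $\Psi_\psi(q)\gg q\psi(q)^d$. The choices $A=\N$ and $\psi(q)=\vre q^{-1/d}$ give back the equidistribution statements of \cite[Thms.~1.1, 1.2]{SW}. The exceptional set of $\theta$ must depend on $A$, because $A$ could avoid the denominators of any given $\theta$.
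\end{remark}

\begin{remark}
Two natural statements are not proved here. One is Theorem~\ref{thm:psi} without \eqref{eq:growth}. The other is Theorem~\ref{thm:best} with $(\log\log\Psi_A)^{1/2}$ in place of $\log\log\Psi_A$, as in a law of the iterated logarithm. We do show that the error term cannot be replaced by $o(\Psi_A^{1/2})$. We do not discuss the algebraic vectors of \cite[Thm.~1.5]{SW}.
\end{remark}

\subsection{Outline of method and structure of the paper}
Membership of $q$ in an arbitrary set is not a function on an adelic homogeneous space, so the cross-section method of \cite{CC,SW} does not apply directly. We use instead the measure carried by the rational points $p/q$ with $R\le q<2R$, weighted by an arbitrary bounded function of $q$ and by a function of the projected lattice. The points are typically $R^{-n/d}$ apart. Our main estimate, Proposition~\ref{prop:sieve}, says that on the scale $TR^{-n/d}$ this measure is within $T^{-\eta}$ of its predicted constant density, in $L^2$.

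To prove it we split the function of $q$ as in the circle method. The major arc part lives on congruence covers of $\XX_n$ of small level, where mixing is uniform. The minor arc part is handled by an elementary symmetry: multiplying the numerator $p$ by a unit modulo $q$ does not change the projected lattice, but it does move the denominators of the neighbouring fractions.

In \S\ref{sec:bundle} we state a quantitative form of both theorems, and \S\ref{sec:prior} contains consequences and prior work. After the preliminaries of \S\ref{sec:prelim}, the main estimate is proved in \S\ref{sec:sieve}. It is turned into a variance bound in \S\ref{sec:variance}, and the proofs are completed in \S\ref{sec:conclude}.

\section{A strengthening: lift functionals and error terms}\label{sec:bundle}
Let $G=\SL_n(\R)$ and $\Gamma=\SL_n(\Z)$, let $|\cdot|$ be the sup-norm of vectors and matrices, and put
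\[
a_t=\operatorname{diag}(e^t,\dots,e^t,e^{-dt}),\qquad u(x)=\begin{pmatrix}I_d&x\\0&1\end{pmatrix}.
\]
The stabilizer $H$ of $\be_n$ in $G$ consists of the matrices $\left(\begin{smallmatrix}g&0\\ \xi^{\rm t}&1\end{smallmatrix}\right)$ with $g\in\SL_d(\R)$ and $\xi\in\R^d$. The lattices having $\be_n$ as a primitive vector form the space $\EE_n=H\Z^n\cong H/H(\Z)$, with invariant probability measure $m_\EE$. This torus bundle over $\XX_d$ is the bundle of lift functionals of \cite[\S2]{SW}.

For $\bw=(w',w_n)\in\R^d\times(0,\infty)$ let $g_\bw=a_tu(-w'/w_n)$, where $e^{dt}=w_n$. It is the only element of the group $\{a_tu(x)\}$ taking $\bw$ to $\be_n$. For $\bv\in\cV$ put $\rho(\bv)=g_\bv\Z^n\in\EE_n$. Its image in $\XX_d$ is $[\pi^\bv(\Z^n)]$.

By Dirichlet's theorem there is $r_0$ with $\min_{0<r<q}\langle r\theta\rangle\le r_0q^{-1/d}$ for all $\theta$ and all $q\ge2$. Let $\cB$ be the set of $(\Lambda,x)\in\EE_n\times\R^d$ such that $\|x\|\le r_0$ and
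\begin{equation}\label{eq:B}
\|y+sx\|>\|x\|\quad\text{for all }(y,s)\in\Lambda\text{ with }0<s<1 .
\end{equation}
Let $\lambda$ and $\lambda_1$ be the restrictions of $m_\EE\times\mathrm{Leb}$ to $\cB$ and to $\{\|x\|\le1\}$ respectively. For each $\Lambda$, \eqref{eq:B} holds for all small $x$, so $c=\lambda(\cB)$ is positive.

A \emph{test function} is a bounded function $f:\EE_n\times\R^d\times\widehat\Z^n\to\R$ which depends on the last variable only through its class modulo some integer $N$, and satisfies
\[
|f(h\Lambda,x',\bv)-f(\Lambda,x,\bv)|\ll|h-I|+|x'-x|\qquad(h\in H).
\]

\begin{theorem}\label{thm:main}
Let $f$ be a test function.
\begin{enumerate}
\item[(a)] Let $\Psi=\Psi_A(Q)\to\infty$ and put
\[
\mathrm{Err}(\theta,Q)=\sum_{\substack{q_k\in A\\ q_k\le Q}}f\big(\rho(\bv_k),\disp(\theta,\bv_k),\bv_k\big)-\sum_{\substack{q\in A\\ q\le Q}}w(q)\,(\lambda\times\omega_q)(f).
\]
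Then $\mathrm{Err}(\theta,Q)=O(\Psi^{1/2}\log\log\Psi)$ for a.e.\ $\theta$.
\item[(b)] Let $\psi$ be as in Theorem~\ref{thm:psi} and $\Psi=\Psi_\psi(Q)$. There is $\eta=\eta(d)>0$ such that for a.e.\ $\theta$, summing over the $\psi$-approximations with $q\le Q$,
\[
\sum_{\bv}f\Big(\rho(\bv),\frac{p-q\theta}{\psi(q)},\bv\Big)=\sum_{q\le Q}w_\psi(q)\,(\lambda_1\times\omega_q)(f)+O(\Psi^{1-\eta}).
\]
If $\psi(q)=O(q^{-1/d})$, the error is $O\big(\Psi^{1/2}(\log\Psi)^{3/2+\delta}\big)$ for every $\delta>0$.
\item[(c)] In (a), suppose that $A$ has density zero, that $f$ does not depend on the last variable, and that $\lambda(f^2)>0$. For $\theta$ uniform in $[0,1]^d$, the variable $\Psi^{-1/2}\mathrm{Err}(\theta,Q)$ converges in law to the centred Gaussian of variance $\lambda(f^2)$. In particular, for a.e.\ $\theta$ the error is not $o(\Psi^{1/2})$.
\end{enumerate}
\end{theorem}

\section{Consequences, and prior work}\label{sec:prior}
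\subsection{The full sequence of best approximations}
Cheung and Chevallier \cite{CC} proved the L\'evy--Khinchin theorem for best approximations in all dimensions. The joint law of \cite{SW} was extended to matrices by Aggarwal and Ghosh \cite{AG1,AG2}, and to points on curves by Solan and Wieser \cite{SoW}. Aggarwal and Ghosh \cite{AG3,AG4} obtained central limit theorems and the error term $O(T^{1/2}\log^{3/2+\delta}T)$, where $T=\log Q$, for the count and for the displacement. In these works denominators are restricted at most by congruences. For $A=\N$, Theorem~\ref{thm:main}(a) gives the error $O(T^{1/2}\log\log T)$, for all three coordinates together. For $d=1$ and $A=\N$, the count obeys the sharper law of the iterated logarithm of Philipp and Stackelberg \cite{PS}.

\subsection{Prescribed denominators}
For $d=1$, Erd\H os \cite{Er} proved that a.e.\ $\theta$ has infinitely many convergents with denominator in $A$ exactly when $\Psi_A$ is unbounded. Vaaler \cite{Va} extended this to $\psi(q)=O(1/q)$. Bykovskii \cite{By} obtained an asymptotic formula for convergents with prime denominators. Theorem~\ref{thm:best} extends the theorem of Erd\H os to best approximations in every dimension, and adds to it an asymptotic formula and a limit law. For $d\ge2$ we know of no earlier result of this kind. Here are two special cases.

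\begin{corollary}
For any $d$, any norm and a.e.\ $\theta$:
\begin{enumerate}
\item The number of primes among the denominators $q_k\le Q$ is asymptotic to $c\log\log Q$, and the corresponding pairs equidistribute with respect to $\mu^{(\infty)}$.
\item The M\"obius function satisfies $\sum_{k\le K}\mob(q_k)=O(K^{1/2}\log\log K)$.
\end{enumerate}
\end{corollary}
\begin{proof}
For the primes, $\Psi_A(Q)=\log\log Q+O(1)$. For (2), apply Theorem~\ref{thm:best} to $\N$, which gives $K\asymp\log q_K$, and to the two sets $\{\mob=\pm1\}$. The difference of the last two main terms is $c$ times
\[
\sum_{q\le Q}\mob(q)w(q)=\sum_{l\le Q}\frac{\mob(l)^2}{l^{n}}\sum_{m\le Q/l,\ (m,l)=1}\frac{\mob(m)}m .
\]
This is bounded, since the inner sum has modulus at most $1$ (see \cite{Tao}).
\end{proof}

\subsection{General approximating functions}
Counting $\psi$-approximations without regard to their lattices is a classical subject. See Schmidt \cite{Sc} for monotone $\psi$, Gallagher \cite{Ga} and Pollington--Vaughan \cite{PV} for $d\ge2$, and \cite{KoM,ABH,KMY} for $d=1$. The last three papers need no hypothesis such as \eqref{eq:growth}, and \cite{KMY} counts with error $O(\Psi^{1/2+\delta})$. What Theorem~\ref{thm:main}(b) adds is the joint distribution with $\rho(\bv)$.

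The lattices $\rho(p,q)$ equidistribute when $p$ runs over all residues modulo a large $q$, by Einsiedler, Mozes, Shah and Shapira \cite{EMSS}. We do not use that theorem. Our treatment of the major arcs follows Marklof's method \cite{Ma} of thickening Farey points, together with Margulis' mixing argument as in \cite{KM}.

\section{Preliminaries}\label{sec:prelim}
We fix the modulus $N$ and write $e(x)=e^{2\pi ix}$. The letters $\eta$ and $C$ denote small and large positive constants which may change from line to line. As exponents they depend only on $d$. Implied constants may also depend on the norm, on $N$, on $f$ and on $\sup\psi$, but never on $A$ or otherwise on $\psi$. We fix a large integer $\ell=\ell(d)\ge2d$. On homogeneous spaces, derivatives are taken along left multiplication.

Functions and measures in the variable $\theta$ are periodic. The symbols $\E$ and $\|\cdot\|_p$ refer to the uniform probability measure on a period.

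\subsection{Close pairs of fractions}
The following bound goes back to Duffin and Schaeffer and to Gallagher \cite{Ga}.

\begin{lemma}\label{lem:pairs}
For $q,r\in\N$ and $D>0$, at most $(3D)^d$ pairs $p\in\{0,\dots,q-1\}^d$, $p'\in\Z^d$ satisfy $0<|rp-qp'|\le D$. Consequently, the expected number of pairs $\bv\ne\bv'$ in $\cV$ with denominators $q,r$ and displacements of norm at most $\vre,\vre'$ is $O(\vre^d\vre'^d/qr)$.
\end{lemma}
\begin{proof}
With $g=\gcd(q,r)$, the vector $rp-qp'$ takes at most $(3D/g)^d$ nonzero values of this size, each for $g^d$ pairs. For the second claim, $\theta$ must lie in balls of radii $\delta=\vre q^{-n/d}$ and $\delta'=\vre'r^{-n/d}$ about the distinct points $p/q$ and $p'/r$. There are $O\big((qr\max(\delta,\delta'))^d\big)$ intersecting pairs per period, and each intersection has measure $O(\min(\delta,\delta')^d)$.
\end{proof}

\subsection{Low frequencies}
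Let $\cK_M\ge0$ be the Fej\'er kernel on $\R^d$, with Fourier transform $\prod_i(1-|m_i|/M)_+$. For a periodic measure $\sigma$ put
\[
\|\sigma\|_{(M)}=\|\sigma*\cK_M\|_2 .
\]
This seminorm is non-decreasing in $M$, and $|\sigma|\le\sigma'$ implies $\|\sigma\|_{(M)}\le\|\sigma'\|_{(M)}$. Fix an even, smooth, compactly supported probability density $\kappa$ on $\R^d$ with $\widehat\kappa\ge1/2$ on $[-1,1]^d$, and put $\kappa_\Delta=\Delta^{-d}\kappa(\cdot/\Delta)$. By Parseval's identity,
\begin{equation}\label{eq:fejer1}
\|\sigma\|_{(M)}\le2\|\sigma*\kappa_\Delta\|_{(M)}\le2\|\sigma*\kappa_\Delta\|_2\qquad(\Delta\le1/M).
\end{equation}
Since $\int|z|^{\eta}\cK_1(z)\,dz<\infty$ for $\eta\le1/2$, we also have
\begin{equation}\label{eq:fejer2}
\sup_z\frac{\|X-X(\cdot+z)\|_2}{(|z|/\Delta)^{\eta}}\le1\quad\Longrightarrow\quad\|X-X*\cK_M\|_2\ll(M\Delta)^{-\eta}.
\end{equation}

\subsection{Smooth functions on $\EE_n$}
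We say that $\chi:\EE_n\to[0,1]$ has \emph{complexity} $P\ge2$ if $\chi(h\Z^n)=\sum_{\gamma\in H(\Z)}\tilde\chi(h\gamma)$, where $\tilde\chi$ is smooth on $H$, is supported in $\{|h|\le P\}$, and has derivatives of order $0,\dots,\ell$ bounded by $P$.

By reduction theory, off a set of measure $O(\delta)$ the points of $\EE_n$ have representatives of size $O(\delta^{-C})$ and injectivity radius $\gg\delta^C$. Covering this part by small balls gives the following partition of unity. For $0<\delta<1$ there are $O(\delta^{-C})$ functions $\chi_i$ of complexity $O(\delta^{-C})$ and points $\Lambda_i$ such that
\begin{equation}\label{eq:partition}
\begin{gathered}
\operatorname{supp}\chi_i\subset\{h\Lambda_i:h\in H,\ |h-I|\le\delta\},\\
\sum_i\chi_i\le1,\qquad\int\Big(1-\sum_i\chi_i\Big)dm_\EE\ll\delta .
\end{gathered}
\end{equation}
When $d=1$ the space $\EE_n$ is a circle, and we take $\sum\chi_i=1$.

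\subsection{Mixing on congruence covers}
Let $\Gamma(N')$ be the principal congruence subgroup of level $N'$. Give $G/\Gamma(N')$ its invariant probability measure, and let $\mathcal S_\ell$ be the $L^2$ Sobolev norm of order $\ell$. For $s\ge0$ and smooth $F_1,F_2$,
\begin{equation}\label{eq:mixing}
\Big|\int F_1(a_sy)F_2(y)\,dy-\int F_1\int F_2\Big|\ll e^{-\eta s}\,\mathcal S_\ell(F_1)\,\mathcal S_\ell(F_2),
\end{equation}
uniformly in $N'$. This is the decay of matrix coefficients in \cite[\S2.4]{KM}. The uniform spectral gap it requires is Kazhdan's property (T) for $n\ge3$, and Selberg's $3/16$ theorem for $n=2$.

\begin{lemma}\label{lem:horo}
Let $F$ be a smooth function on $G/\Gamma(N')$ whose derivatives of order $0,\dots,\ell$ are bounded by $1$. Put $F_t(\theta)=F(a_tu(-\theta)\Gamma(N'))$. Then for $1\le T\le e^{nt}$,
\[
\Big\|F_t*\kappa_{Te^{-nt}}-\int F\Big\|_2\ll N'^C\,T^{-\eta}.
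\]
\end{lemma}
\begin{proof}
With $e^{ns}=T$ and $y_\theta=a_{t-s}u(-\theta)\Gamma(N')$, the convolution equals $\int\kappa(z)F(a_su(z)y_\theta)\,dz$. Let $0<\delta<1$. The lattice below $y_\theta$ has a nonzero vector shorter than $\delta$ only if $\langle q\theta\rangle\ll\delta e^{s-t}$ for some $1\le q<\delta e^{d(t-s)}$. This has probability $O(\delta^n)$.

Take any other $\theta$. Let $\nu$ be the law of $hu(z)$, where $z$ has density $\kappa$, and $h$ is independent of $z$ with a smooth bump density on the $\delta$-neighbourhood of $I$ in the block lower triangular subgroup of $G$. Conjugation by $a_s$ does not expand that subgroup, so the convolution equals $\int F(a_sgy_\theta)\,d\nu(g)+O(\delta)$. The map $g\mapsto gy_\theta$ is at most $O(\delta^{-C})$-to-one on the support of $\nu$, and the index of $\Gamma(N')$ is at most $N'^C$. So the image of $\nu$ has a smooth density with $\mathcal S_\ell\ll(N'/\delta)^C$. By \eqref{eq:mixing}, the norm in the lemma is $\ll\delta^{n/2}+\delta+(N'/\delta)^Ce^{-\eta s}$. Take $\delta$ to be a small negative power of $T$.
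\end{proof}

\section{A large sieve inequality for projected lattices}\label{sec:sieve}
Let $R\ge1$. Let $\varphi=(\varphi_q)$ be a family of bounded functions on $\EE_n\times(\Z/N\Z)^n$, vanishing unless $R/2\le q\le3R$. We attach to it an $N\Z^d$-periodic measure on $\R^d$, its predicted density, and their difference:
\begin{gather*}
\sigma[\varphi]=R^{-n}\sum_{\bv=(p,q)\in\cV}\varphi_q(\rho(\bv),\bv)\,\delta_{p/q},\qquad
\bar\sigma[\varphi]=R^{-n}\sum_qJ_d(q)\,(m_\EE\times\omega_q)(\varphi_q),\\
\cD[\varphi]=\sigma[\varphi]-\bar\sigma[\varphi]\cdot\mathrm{Leb}.
\end{gather*}
For a function $\phi$ on $\EE_n$ let $\osc_\delta\phi(\Lambda)$ be the supremum of $|\phi(h\Lambda)-\phi(\Lambda)|$ over $h\in H$ with $|h-I|\le\delta$.

\begin{proposition}\label{prop:sieve}
Suppose that $|\varphi_q|\le1$, that $\varphi_q=0$ unless $R\le q<2R$, and that $\int\osc_\delta\varphi_q(\cdot,\ba)\,dm_\EE\ll\delta$ uniformly in $q$, $\ba$ and $\delta$. Then
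\[
\|\cD[\varphi]\|_{(M)}\ll T^{-\eta}\qquad\text{for }M=R^{n/d}/T,\quad1\le T\le R^{n/d}.
\]
\end{proposition}

No regularity in $q$ is assumed. Most of the work lies in the following special case, where $\one_\ba$ is the indicator of the class $\ba\in(\Z/N\Z)^n$.

\begin{lemma}\label{lem:product}
Let $b:\Z\to\mathbb C$ be supported in $[R,2R)$ with $|b|\le1$, and let $\chi$ have complexity $P$. Then $\|\cD[b\chi\one_\ba]\|_{(M)}\ll P^CT^{-\eta}$, with $M$ and $T$ as above.
\end{lemma}

We may assume that $\ba$ is primitive modulo $N$, and that $R$ is large, since the bound is trivial for bounded $R$. By the definition of $\omega_q$,
\begin{equation}\label{eq:density}
J_d(q)\,\omega_q(\one_\ba)=\frac{q^d}{N^d}\,\one_{q\equiv a_n\,(N)}\sum_{l\mid q,\ (l,N)=1}\frac{\mob(l)}{l^{d}} .
\end{equation}

\subsection{Splitting the weight}
Let $1\le S\le R^{1/6}$. Let $\mathfrak R$ be the set of rationals with denominator at most $S$, and let $\mathfrak M$ be the closed $(S/R)$-neighbourhood of $\mathfrak R$. Fix a smooth $W_0:\R\to[0,1]$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. With $\widehat b(\beta)=\sum_qb(q)e(-\beta q)$, write $b=b^\sharp+b^\flat$, where
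\[
\widehat{b^\sharp}(\beta)=\widehat b(\beta)\sum_{\beta_0\in\mathfrak R}W_0\big(R(\beta-\beta_0)/S\big).
\]
The summands have disjoint supports. Hence
\begin{equation}\label{eq:flat}
\widehat{b^\flat}=0\text{ on }\mathfrak M,\qquad\sum_q|b^\flat(q)|^2\le\sum_q|b(q)|^2\ll R,
\end{equation}
and $b^\flat$ decays rapidly. Fourier inversion gives
\begin{gather*}
b^\sharp(q)=\sum_{\beta_0\in\mathfrak R\cap[0,1)}e(\beta_0q)\,b_{\beta_0}(q/R),\\
b_{\beta_0}(x)=\int W_0(R\beta/S)\,\widehat b(\beta_0+\beta)\,e(\beta Rx)\,d\beta .
\end{gather*}
The derivatives of $b_{\beta_0}$ of order $0,\dots,\ell$ are $O(S^C)$. Fix a smooth $V:\R\to[0,1]$, equal to $1$ on $[1,2]$ and supported in $[1/2,3]$. Writing $V$ also for $V(q/R)$, we have $b=Vb^\sharp+Vb^\flat$.

\subsection{The major arcs}
We claim that
\begin{equation}\label{eq:major}
\|\cD[Vb^\sharp\chi\one_\ba]\|_{(M)}\ll(PS)^CT^{-\eta}.
\end{equation}
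If $\beta_0$ has denominator $k$, then $e(\beta_0q)$ is constant on classes modulo $N'=kN$. So it suffices to treat $O(S^C)$ families $\varphi_q=B(q/R)\chi\one_{\ba'}$, where $B=Vb_{\beta_0}$ and $\ba'$ is a primitive class modulo some $N'\le SN$.

Put $W(\bw)=B(w_n)\kappa(w'/w_n)$, and define a function on $G/\Gamma(N')$ by
\[
F(g\Gamma(N'))=\sum_{\bv\in\Z^n_{\rm prim},\ \bv\equiv\ba'\,(N')}W(g\bv)\,\chi(g_{g\bv}\,g\Z^n).
\]
If some term is nonzero, then $g\Z^n$ is the image of a lattice in $\operatorname{supp}\chi$ under a bounded matrix, so there are $O(P^C)$ nonzero terms. For $g'$ near $I$, the matrix $g_{g'\bw}\,g'g_\bw^{-1}$ lies in $H$ and is smooth in $g'$, uniformly for $\bw\in\operatorname{supp}W$. Thus the derivatives of $F$ of order $0,\dots,\ell$ are $O((PS)^C)$.

Let $e^{dt}=R$ and $g=a_tu(-\theta)$. Then $g_{g\bv}\,g=g_\bv$ and $W(g\bv)=B(q/R)\,\kappa\big(R^{n/d}(p/q-\theta)\big)$. Therefore
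\[
F_t=\sigma[\varphi]*\kappa_{R^{-n/d}} .
\]
The group $\Gamma$ permutes the $J_n(N')$ primitive classes modulo $N'$ transitively. Unfolding, with the constant given by Siegel's formula for primitive vectors, we obtain
\[
\int F=\frac{m_\EE(\chi)}{\zeta(n)J_n(N')}\int B(x)x^d\,dx .
\]
On the other hand, insert \eqref{eq:density} for the modulus $N'$ into $\bar\sigma[\varphi]$, and replace each sum over a progression modulo $lN'$ by an integral. Since
\[
N'^{-n}\sum_{(l,N')=1}\mob(l)l^{-n}=\frac1{\zeta(n)J_n(N')},
\]
this gives $\bar\sigma[\varphi]=\int F+O(S^CR^{-1/2})$. As $T\le R^2$, the claim follows from Lemma~\ref{lem:horo} and two applications of \eqref{eq:fejer1}.

\subsection{The minor arcs}
The symmetry mentioned in the introduction will be used through the next lemma.

\begin{lemma}\label{lem:scalar}
Let $\Theta:(\Z/Nq\Z)^d\to\mathbb C$ satisfy $|\Theta|\le1$, and $\Theta(\alpha c)=\Theta(c)$ for all units $\alpha$ modulo $Nq$ with $\alpha\equiv1\ (N)$. If $m\in(\Z/Nq\Z)^d$ has order $k$, then
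\[
(Nq)^{-d}\sum_c\Theta(c)\,e\Big(-\frac{m\cdot c}{Nq}\Big)\ll k^{-3/4}.
\]
\end{lemma}
\begin{proof}
Replace $c$ by $\alpha c$ and average over $\alpha$. For uniform $c$, the number $m\cdot c/Nq$ is uniform in $k^{-1}\Z/\Z$. So the left side has modulus at most
\[
\frac1k\sum_{a\bmod k}\ \frac1{\#\mathcal U}\Big|\sum_{\alpha\in\mathcal U}e(\alpha a/k)\Big|,
\]
where $\mathcal U$ is the group of units $\equiv1\ (N)$ modulo $k'=\operatorname{lcm}(k,N)$. By M\"obius inversion, $\one_{\mathcal U}$ is a signed sum of at most $\tau(k)$ indicators of cosets of additive subgroups of $\Z/k'\Z$, where $\tau$ is the divisor function. For each such coset, $\sum_{a\bmod k'}|\sum_\alpha e(\alpha a/k')|=k'$. Since $k'\le Nk$ and $\#\mathcal U\ge J_1(k)/N$, we get the bound $N^2\tau(k)/J_1(k)\ll k^{-3/4}$.
\end{proof}

Let $\varphi^\flat=Vb^\flat\chi\one_\ba$ and $1\le T_0\le T$. We will prove
\begin{equation}\label{eq:minor}
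\|\sigma[\varphi^\flat]\|_{(M)}^2\ll T_0^{-d}+(PT_0)^CS^{-1/4},\qquad\bar\sigma[\varphi^\flat]\ll S^{-1/2}.
\end{equation}

\emph{Step 1: expanding the square.} Put $\Delta=T_0R^{-n/d}\le1/M$, and let $\phi(\bv)=\varphi^\flat_q(\rho(\bv),\bv)$. By \eqref{eq:fejer1} it is enough to bound
\begin{equation}\label{eq:square}
\|\sigma[\varphi^\flat]*\kappa_\Delta\|_2^2=\frac1{N^dR^nT_0^d}\sum_{\bv,\bv'}\phi(\bv)\overline{\phi(\bv')}\,(\kappa*\kappa)\Big(\frac{p'/r-p/q}\Delta\Big).
\end{equation}
Here $\bv=(p,q)$ and $\bv'=(p',r)$ run over $\cV$, with $p$ taken modulo $Nq$. By \eqref{eq:flat} the terms $\bv'=\bv$ contribute $O(T_0^{-d})$.

\emph{Step 2: passing to matrices.} Consider $\gamma\in\Gamma$ with last column $\bv$:
\[
\gamma=\begin{pmatrix}\mathsf D&p\\c^{\rm t}&q\end{pmatrix},\qquad\mathsf Z=\mathsf D-\frac{pc^{\rm t}}q,\qquad h(\gamma)=g_\bv\gamma=\begin{pmatrix}q^{1/d}\mathsf Z&0\\c^{\rm t}/q&1\end{pmatrix}\in H .
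\]
Then $\chi(\rho(\bv))=\sum_\gamma\tilde\chi(h(\gamma))$. For each $\gamma$ write $\bv'=\gamma\bu$, with $\bu=(u',u_n)$ primitive. If $\bv'\neq\bv$ then $u'\ne0$. With $\bw=h(\gamma)\bu$ we have
\[
r=c\cdot u'+qu_n=qw_n,\qquad\frac{p'}r-\frac pq=q^{-n/d}\frac{w'}{w_n},\qquad\rho(\bv')=g_\bw h(\gamma)\Z^n .
\]
For $h\in H$ and $\bw=h\bu$, define
\[
\Phi_{q,\bu}(h)=\tilde\chi(h)\,V\Big(\frac{qw_n}R\Big)\,\chi(g_\bw h\Z^n)\,(\kappa*\kappa)\Big(\frac{(R/q)^{n/d}\,w'}{T_0w_n}\Big).
\]
On the support of this function, $|h|\le P$, $w_n\asymp1$ and $|w'|\ll T_0$. So it vanishes identically unless $|\bu|\ll(PT_0)^C$, and its derivatives of order $0,\dots,\ell$ are $O((PT_0)^C)$. The terms $\bv'\ne\bv$ of the sum in \eqref{eq:square} add up to
\begin{gather*}
\sum_{\bu}\sum_qV(q/R)\,b^\flat(q)\,\Sigma(q,\bu),\\
\Sigma(q,\bu)=\sum_{c\in\Z^d}\overline{b^\flat(c\cdot u'+qu_n)}\;\Theta(c,c/q),
\end{gather*}
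where, for $\xi\in\R^d$,
\[
\Theta(c,\xi)=\sum_\gamma\one_\ba(\gamma\be_n)\,\one_\ba(\gamma\bu)\,\Phi_{q,\bu}\begin{pmatrix}q^{1/d}\mathsf Z&0\\ \xi^{\rm t}&1\end{pmatrix}.
\]
The last sum is over $\gamma\in u(N\Z^d)\backslash\Gamma$ with bottom row $(c^{\rm t},q)$.

Two such $\gamma$ differ by a left factor $\left(\begin{smallmatrix}\gamma_0&*\\0&1\end{smallmatrix}\right)\in\Gamma$, which replaces $\mathsf Z$ by $\gamma_0\mathsf Z$. So at most $O(P^C)$ of them have $|q^{1/d}\mathsf Z|\le P$. Thus $\Theta(c,\cdot)$ is supported in $|\xi|\le P$, with derivatives of order $0,\dots,\ell$ of size $O((PT_0)^C)$.

\emph{Step 3: the symmetry.} Suppose $\tilde c\equiv\alpha c\ (Nq)$, where $\alpha$ is a unit modulo $Nq$ and $\alpha\equiv1\ (N)$. Choose $\bar\alpha\in\Z$ with $\alpha\bar\alpha\equiv1\ (Nq)$, and put
\[
\tilde\gamma=\begin{pmatrix}\mathsf D+p(\bar\alpha\tilde c-c)^{\rm t}/q&\bar\alpha p\\ \tilde c^{\rm t}&q\end{pmatrix}.
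\]
This matrix is integral, is congruent to $\gamma$ modulo $N$, and has the same $\mathsf Z$. Its determinant is therefore $q\det\mathsf Z=1$. For a given bottom row, the class of $\gamma$ is determined by $\mathsf Z$ and $p\bmod Nq$. So $\gamma\mapsto\tilde\gamma$ is a bijection between the two sets of classes, and $\Theta(\tilde c,\cdot)=\Theta(c,\cdot)$. In particular $\Theta$ is $Nq$-periodic in $c$.

Write $\Theta(c,\xi)=\sum_{m\bmod Nq}\Theta_m(\xi)\,e(m\cdot c/Nq)$. Apply Lemma~\ref{lem:scalar} to $\Theta$ and its $\xi$-derivatives, and integrate by parts. If $m$ has order $k$, we get
\begin{equation}\label{eq:coeff}
\widehat{\Theta_m}(\zeta)\ll(PT_0)^C\,k^{-3/4}\prod_{i=1}^d(1+|\zeta_i|)^{-2}.
\end{equation}

\emph{Step 4: the exponential sum.} By \eqref{eq:flat}, Fourier inversion and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:Sigma}
|\Sigma(q,\bu)|^2\ll R\int_{[0,1]\smallsetminus\mathfrak M}|\Xi(\beta)|^2d\beta,\qquad\Xi(\beta)=\sum_{c\in\Z^d}\Theta(c,c/q)\,e(-\beta c\cdot u').
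\end{equation}
Poisson summation gives $\Xi(\beta)=q^d\sum_{m\in\Z^d}\widehat{\Theta_m}(q\beta u'-m/N)$. Choose $i\le d$ with $u_i\ne0$. The order of $m$ is at least the denominator $k(m_i)$ of $m_i/Nq$. Sum \eqref{eq:coeff} over the other coordinates of $m$ and use Cauchy--Schwarz. This yields
\[
|\Xi(\beta)|^2\ll(PT_0)^Cq^{2d}\sum_{m_i\in\Z}k(m_i)^{-3/2}\big(1+|q\beta u_i-m_i/N|\big)^{-2}.
\]
On integrating, we may unfold: $m_i$ runs modulo $Nq|u_i|$, and $\beta$ runs over $\R\smallsetminus\mathfrak M$. The integral of the last factor is always $O(1/q|u_i|)$. If $k(m_i)\le S/|u_i|$, then $m_i/(Nqu_i)\in\mathfrak R$. In that case $|q\beta u_i-m_i/N|\ge S/2$ off $\mathfrak M$, and the integral is $O(1/qS|u_i|)$. Each divisor $k$ of $Nq$ occurs for at most $k|u_i|$ values of $m_i$. Hence
\[
\int_{[0,1]\smallsetminus\mathfrak M}|\Xi|^2\ll(PT_0)^Cq^{2d-1}\Big(S^{-1/2}+\sum_{k\mid Nq,\ k>S/|u_i|}k^{-1/2}\Big).
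\]
A given $k$ divides $Nq$ for $O(R/k)$ values of $q\le3R$. So \eqref{eq:Sigma} gives
\[
\sum_{R/2\le q\le3R}|\Sigma(q,\bu)|^2\ll(PT_0)^CR^{2d+1}S^{-1/2}.
\]
By Cauchy--Schwarz in $q$ and \eqref{eq:flat}, the terms $\bv'\ne\bv$ add up to $O((PT_0)^CR^nS^{-1/4})$. This proves the first bound in \eqref{eq:minor}.

\emph{Step 5: the predicted density.} Put $V_1(x)=x^dV(x)$. By \eqref{eq:density},
\[
\bar\sigma[\varphi^\flat]\ll\frac1R\sum_{(l,N)=1}\frac1l\,\Big|\sum_{q\equiv a_n\,(N),\ l\mid q}b^\flat(q)V_1(q/R)\Big| .
\]
If $l>S/N$, the inner sum is $O(Rl^{-1/2})$ by Cauchy--Schwarz, and these $l$ contribute $O(S^{-1/2})$. If $l\le S/N$, the inner sum is bounded by the largest of the sums $|\sum_qb^\flat(q)V_1(q/R)e(-\beta_0q)|$ with $\beta_0\in\mathfrak R$. Off $\mathfrak M$, the function $\beta\mapsto\sum_qV_1(q/R)e((\beta-\beta_0)q)$ has $L^2$ norm $O(R^{1/2}S^{-3/2})$. So each such sum is $O(RS^{-3/2})$ by \eqref{eq:flat}. This completes the proof of \eqref{eq:minor}.

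\begin{proof}[Proof of Lemma~\ref{lem:product}]
By \eqref{eq:major} and \eqref{eq:minor}, the seminorm is
\[
\ll P^C\big(S^CT^{-\eta}+T_0^{-d/2}+T_0^CS^{-1/8}\big).
\]
Take $S$ to be a small power of $T$, and then $T_0$ a small power of $S$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:sieve}}
To control the cusp when $d\ge2$, we first treat the family $\varphi_q=1$ for $R\le q<2R$. Then $\cD[1]$ is $\Z^d$-periodic with mean zero. By the formula for Ramanujan sums, its Fourier coefficient at $m\ne0$ is
\[
R^{-n}\sum_{R\le q<2R}\ \sum_{l\mid q,\ l\mid m}\mob(q/l)\,l^d\ll R^{-d}\sum_{l\mid m,\ l<2R}l^{d-1}.
\]
There are $O\big((M/\operatorname{lcm}(l,l'))^d\big)$ nonzero $m$ with $|m|\le M$ divisible by $l$ and $l'$. Hence, for $d\ge2$,
\begin{equation}\label{eq:cusp}
\begin{split}
\|\cD[1]\|_{(M)}^2&\ll\frac{M^d}{R^{2d}}\sum_{l,l'<2R}\frac{\gcd(l,l')^d}{ll'}\\
&\ll\frac{M^d}{R^{2d}}\sum_{g<2R}g^{d-2}\log^2\frac{4R}g\ll\frac{M^d}{R^n}=T^{-d}.
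\end{split}
\end{equation}

Now take the partition \eqref{eq:partition}. For $R\le q<2R$ let $o_{q,i,\ba}$ be the oscillation of $\varphi_q(\cdot,\ba)$ on $\operatorname{supp}\chi_i\cup\{\Lambda_i\}$, and put
\[
\varphi^0_q=\sum_{i,\ba}\varphi_q(\Lambda_i,\ba)\,\chi_i\one_\ba,\qquad\varphi^+_q=\sum_{i,\ba}o_{q,i,\ba}\,\chi_i\one_\ba+\Big(1-\sum_i\chi_i\Big).
\]
Then $|\varphi_q-\varphi_q^0|\le\varphi^+_q$. On $\operatorname{supp}\chi_i$ we have $o_{q,i,\ba}\le2\osc_{C\delta}\varphi_q(\cdot,\ba)$, so $\bar\sigma[\varphi^+]\ll\delta$. By Lemma~\ref{lem:product}, together with \eqref{eq:cusp} when $d\ge2$, both $\cD[\varphi^0]$ and $\cD[\varphi^+]$ have seminorm $O(\delta^{-C}T^{-\eta})$. By positivity of the Fej\'er kernel,
\[
\|\cD[\varphi]\|_{(M)}\le\|\cD[\varphi^0]\|_{(M)}+\|\cD[\varphi^+]\|_{(M)}+2\bar\sigma[\varphi^+]\ll\delta^{-C}T^{-\eta}+\delta .
\]
Take $\delta$ to be a small negative power of $T$. \qed

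\section{The variance of the counting functions}\label{sec:variance}
\subsection{The set $\cB$}
Parts (i) and (ii) below are known in essentially this form; see \cite{La} and \cite[\S\S9--10]{SW}.

\begin{lemma}\label{lem:B}
\begin{enumerate}
\item[(i)] For all $q$ larger than a constant depending on the norm, $\bv=(p,q)\in\cV$ is a best approximation of $\theta$ if and only if $(\rho(\bv),\disp(\theta,\bv))\in\cB$.
\item[(ii)] For every $\theta$ and $R$, only $O(1)$ vectors with $R\le q<2R$ satisfy this last condition.
\item[(iii)] Uniformly in $x$, we have $\int\osc_\delta\one_\cB(\cdot,x)\,dm_\EE\ll\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
The points of $\rho(\bv)$ are
\begin{equation}\label{eq:points}
(y,s)=\big(q^{1/d}(p'-rp/q),\ r/q\big),\qquad(p',r)\in\Z^n .
\end{equation}
If $x=\disp(\theta,\bv)$, then $y+sx=q^{1/d}(p'-r\theta)$. So \eqref{eq:B} says that $\|p-q\theta\|<\langle r\theta\rangle$ for $0<r<q$. For $q\ge2$ this implies $\|x\|\le r_0$. For large $q$ it also implies that $p$ is the integer point nearest to $q\theta$. This proves (i).

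For (ii), each denominator carries $O(1)$ such vectors. Let $(p,q)$ be one with least denominator. Those with larger denominator have errors $p'-q'\theta$ in the ball of radius $\|p-q\theta\|$. If there are many, two errors with different denominators are within $\|p-q\theta\|$ of each other. The difference of these two vectors has denominator in $(0,R)$, contradicting \eqref{eq:B} for $(p,q)$.

For (iii), assume $\|x\|\le r_0$. Condition \eqref{eq:B} says that $\Lambda$ misses a convex set $\mathcal C_x$ of bounded diameter, which contains no point of $\Z\be_n$. If exactly one of $\Lambda$ and $h\Lambda$ meets $\mathcal C_x$, where $|h-I|\le\delta$, then $\Lambda\smallsetminus\Z\be_n$ has a point within $O(\delta)$ of $\partial\mathcal C_x$. That neighbourhood has volume $O(\delta)$. For $d\ge2$, averaging over the torus fibre and applying Siegel's formula in $\XX_d$ shows that the mean number of points of $\Lambda\smallsetminus\Z\be_n$ in a set equals its volume, and (iii) follows. For $d=1$, only $O(1)$ lines $\{y\}\times\R$ with $y\in\Z\smallsetminus\{0\}$ matter. On each of them $\mathcal C_x$ is an interval, $h$ acts as a shift by $O(\delta)$, and $\Lambda$ is a uniformly distributed coset of $\Z$. So (iii) holds again.
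\end{proof}

\subsection{Dyadic sums}
Fix a test function $f$ with $|f|\le1$. We treat two cases together.
\begin{itemize}
\item \emph{Case I} (best approximations): $\vre_q=r_0\one_A(q)$ and $f_q=\one_A(q)\one_\cB f$.
\item \emph{Case II} ($\psi$-approximations, with $\psi$ bounded): $\vre_q=q^{1/d}\psi(q)$ and
\[
f_q(\Lambda,x,\bv)=f(\Lambda,x/\vre_q,\bv)\,\one_{\|x\|\le\vre_q},
\]
with $f_q=0$ if $\vre_q=0$.
\end{itemize}
For $\bv=(p,q)\in\cV$ put $F_\bv(\theta)=f_q(\rho(\bv),\disp(\theta,\bv),\bv)$. For $j\ge0$ and $R=2^j$, define
\begin{gather*}
X_j=\sum_{R\le q<2R}\Big(\sum_{p:\,(p,q)\in\cV}F_{(p,q)}-w(q)\,(m_\EE\times\mathrm{Leb}\times\omega_q)(f_q)\Big),\\
\fm_j=\sum_{R\le q<2R}w(q)\vre_q^d,\qquad U_j=\max\Big(1,\max_{R\le q<2R}\vre_q^d\Big),\qquad\Delta_j=U_j^{1/d}R^{-n/d}.
\end{gather*}
Up to $O(1)$, the errors in Theorem~\ref{thm:main} are sums of the $X_j$, formed after truncating $A$ or $\psi$ at $Q$. In Case I, $X_j$, $\fm_j$ and $U_j$ are bounded.

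\begin{lemma}\label{lem:local}
We have $\|X_j\|_2\ll U_j$. For $1\le T\le R^{n/d}$ and $z\in\R^d$,
\begin{align}
\|X_j\|_{(R^{n/d}/T)}&\ll U_jT^{-\eta},\label{eq:low}\\
\|X_j-X_j(\cdot+z)\|_2&\ll U_j\big(|z|/\Delta_j\big)^{\eta}.\label{eq:high}
\end{align}
\end{lemma}
\begin{proof}
For $x\in\R^d$ and $R\le q<2R$ let $\varphi_q^x=f_q(\cdot,(q/R)^{n/d}x,\cdot)$. The substitution $\theta=p/q-R^{-n/d}x$ shows that $X_j(\theta)\,d\theta$ is the integral over $x$ of the translates of $\cD[\varphi^x]$ by $-R^{-n/d}x$. Only a set of $x$ of volume $O(U_j)$ contributes. Each $\varphi^x$ satisfies the hypotheses of Proposition~\ref{prop:sieve}, using Lemma~\ref{lem:B}(iii) in Case I. So \eqref{eq:low} follows from Minkowski's inequality.

Each $F_\bv$ is bounded by $1$ and supported within $O(\Delta_j)$ of $p/q$. By Lemma~\ref{lem:pairs}, the number per period of pairs $(\bv,\bv')$ with $|p/q-p'/r|\ll\Delta_j$ is
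\[
\ll R^n+R^2(R^2\Delta_j)^d\ll R^nU_j .
\]
Since $\Delta_j^d=U_jR^{-n}$, expanding the square gives $\|X_j\|_2\ll U_j$. It remains to prove \eqref{eq:high} when $\delta=|z|/\Delta_j<1/2$.

In Case II, $\int_{\R^d}|F_\bv-F_\bv(\cdot+z)|\ll\Delta_j^d\delta$. The same count of pairs bounds the square of the left side of \eqref{eq:high} by $O(U_j^2\delta)$.

In Case I, $X_j$ is bounded, so it suffices to estimate the $L^1$ norm. The shift moves $x=\disp(\theta,\bv)$ by $O(\delta)$. The variation of $f$ and the condition $\|x\|\le r_0$ contribute $O(\delta)$ in total. Condition \eqref{eq:B} can change only if
\[
\big|\,\|x\|-\|y+sx\|\,\big|\ll\delta
\]
for some point \eqref{eq:points} with $0<r<q$ and $0<|y|\ll1$. Along each ray from the origin, $\|x\|-\|y+sx\|$ increases at rate at least $1-s$ with respect to $\|x\|$. So the bounded $x$ with this property have measure $\ll\min(1,\delta/(1-s))$. By Lemma~\ref{lem:pairs}, for given $q$ and $r$ there are $O(q^{d-1})$ relevant pairs $(p,p')$ per period. The total contribution is
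\[
\ll\sum_{R\le q<2R}q^{-n}\sum_{0<r<q}q^{d-1}\min\Big(1,\frac{\delta q}{q-r}\Big)\ll\delta\log(1/\delta).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:var}
Suppose $U=\sup_jU_j<\infty$. Then
\begin{equation}\label{eq:cov}
|\E X_iX_j|\ll\one_{i=j}\,\fm_j+\min\Big(U^{1/2}(\fm_i\fm_j)^{3/4},\ U^{2-\eta}\,2^{-\eta|i-j|}\Big).
\end{equation}
Consequently, for every finite set $I$ of indices, with $\fm(I)=\sum_{j\in I}\fm_j$,
\begin{equation}\label{eq:var}
\Big\|\sum_{j\in I}X_j\Big\|_2^2\ll U^{1-\eta}\,\fm(I).
\end{equation}
\end{proposition}
\begin{proof}
Let $\fm_j'=\sum_{R\le q<2R}\vre_q^d/q\ge\fm_j$. We have $q^d/J_d(q)\le q/J_1(q)$, and the classical bound $\sum_{q\le x}(q/J_1(q))^3\ll x$. So H\"older's inequality gives
\begin{equation}\label{eq:holder}
\fm'_j\ll U^{1/4}\fm_j^{3/4}.
\end{equation}
Up to a constant, $|X_j|$ is at most $\fm_j$ plus the number of $\bv\in\cV$ with $R\le q<2R$ and $\|\disp(\theta,\bv)\|\le\vre_q$. That number has mean $O(\fm_j)$. By Lemma~\ref{lem:pairs}, $\E|X_iX_j|\ll\one_{i=j}\fm_j+\fm_i'\fm_j'$. This is the first bound in \eqref{eq:cov}.

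For the second, let $i\le j$ and $M=2^{(i+j)n/2d}$. Then
\[
\E X_iX_j=\E\big[(X_i-X_i*\cK_M)X_j\big]+\E\big[X_i\,(X_j*\cK_M)\big]\ll U^22^{-\eta(j-i)},
\]
by Lemma~\ref{lem:local} and \eqref{eq:fejer2}. Next, $U_j\ll R$ because $\psi$ is bounded. We may thus choose $T\asymp U_j^{1/2d}$ in \eqref{eq:low}. With $M=R^{n/d}/T$ we have $M\Delta_j\asymp T$, so \eqref{eq:low}, \eqref{eq:high} and \eqref{eq:fejer2} give $\|X_j\|_2\ll U_j^{1-\eta}$. Hence also $|\E X_iX_j|\ll U^{2-2\eta}$. The geometric mean of the last two covariance bounds completes the proof of \eqref{eq:cov}.

Finally, $\min(x,y)\le x^{2/3}y^{1/3}$. So the minimum in \eqref{eq:cov} is at most $U^{1-\eta/3}(\fm_i\fm_j)^{1/2}2^{-\eta|i-j|/3}$, and summation gives \eqref{eq:var}.
\end{proof}

\subsection{Approximation by martingales}
In this subsection we are in Case I. For a finite set $I$ of indices put $Y(I)=\sum_{j\in I}X_j$, and let $Y^1(I)$ be the same sum formed with $f=1$. Let $Z(I)$ be the number of $\bv\in\cV$ with $q\in A$, $\lfloor\log_2q\rfloor\in I$ and $(\rho(\bv),\disp(\theta,\bv))\in\cB$. Then
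\begin{equation}\label{eq:Z}
Z(I)=c\,r_0^{-d}\,\fm(I)+Y^1(I),\qquad|Y(I)|\ll Z(I)+\fm(I).
\end{equation}
We claim that
\begin{equation}\label{eq:rare}
\E\big[Z(I)(Z(I)-1)\big]\ll\fm(I)^{5/4}\qquad\text{if }\fm(I)\le1 .
\end{equation}
Indeed, pairs from a single block $j$ contribute $O(\fm_j^{3/2})$, by Lemma~\ref{lem:pairs} and \eqref{eq:holder}. We have $\E Z(\{j\})\ll\fm_j$. So by \eqref{eq:Z} and \eqref{eq:cov}, two blocks $i\ne j$ contribute $\ll\fm_i\fm_j+(\fm_i\fm_j)^{5/8}2^{-\eta|i-j|}$. Summing gives \eqref{eq:rare}.

The next lemma is a version of the standard block method for weakly dependent sums.

\begin{lemma}\label{lem:mart}
Let $L\in\N$, and let $I_1,\dots,I_K$ be intervals of integers with $\min I_1\ge L$ and $\min I_{k+1}\ge\max I_k+2L$. There are a filtration $(\cG_k)$, depending only on $N$, $L$ and the intervals, and martingale differences $D_k$ for it, such that
\begin{gather*}
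\|\E(Y(I_k)\mid\cG_{k-1})\|_2+\|Y(I_k)-D_k\|_2\ll2^{-\eta L},\\
\Big\|\max_{K'\le K}\Big|\sum_{k\le K'}\big(Y(I_k)-D_k\big)\Big|\Big\|_2\ll K^{1/2}2^{-\eta L}.
\end{gather*}
\end{lemma}
\begin{proof}
For $j\ge0$ let $\cF_j$ be the $\sigma$-algebra on $\R^d/N\Z^d$ generated by the dyadic cubes of side $2^{-\lfloor jn/d\rfloor}$. For $j<0$ let $\cF_j$ be trivial. By \eqref{eq:low} with $T=R^{n/d}$, we have $|\E X_j|\ll2^{-\eta j}$. Moreover, for $l\ge0$,
\begin{equation}\label{eq:cond}
\|X_j-\E(X_j\mid\cF_{j+l})\|_2+\|\E(X_j\mid\cF_{j-l})-\E X_j\|_2\ll2^{-\eta l}.
\end{equation}
The first term is bounded by \eqref{eq:high} and Jensen's inequality. The second vanishes if $l>j$. If $l\le j$, let $g$ be $\cF_{j-l}$-measurable with $\|g\|_2=1$, and let $M=2^{(j-l/2)n/d}$. Then $\|g-g(\cdot+z)\|_2\ll(|z|2^{(j-l)n/d})^{1/2}$. So by \eqref{eq:low} and \eqref{eq:fejer2},
\[
|\E X_jg|\le\|X_j\|_{(M)}+\|X_j\|_2\,\|g-g*\cK_M\|_2\ll2^{-\eta l}.
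\]
This proves \eqref{eq:cond}.

Put $j_0=\min I_1-L$ and $j_k=\max I_k+L$ for $1\le k\le K$. Extend this sequence to $k\in\Z$ in steps of $L$. Let $\cG_k=\cF_{j_k}$, let $\Pi_k=\E(\cdot\mid\cG_k)-\E(\cdot\mid\cG_{k-1})$, and let $D_k=\Pi_kY(I_k)$. We have
\[
Y(I_k)-D_k=\E Y(I_k)+\sum_{s\ne0}\Pi_{k+s}Y(I_k),\qquad\sum_k|\E Y(I_k)|\ll2^{-\eta L}.
\]
Since $I_k\subset[j_{k-1}+L,j_k-L]$, summing \eqref{eq:cond} over $j\in I_k$ gives $\|\Pi_{k+s}Y(I_k)\|_2\ll2^{-\eta L|s|}$ for $s\ne0$. The first assertion follows. For fixed $s$, the variables $\Pi_{k+s}Y(I_k)$ are martingale differences in $k$. Doob's inequality and summation over $s$ give the second assertion.
\end{proof}

\section{Concluding the proofs}\label{sec:conclude}
In (a) and (b) we may assume $0\le f\le1$. Then the sum and its main term are both non-decreasing in $Q$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $r$ be a large integer. Put $\delta=r^{-8}$ and $L=\lceil C_0\log r\rceil$, where $C_0$ is a large constant. Starting at $j=L$, cut the integers into consecutive intervals $I$, each as short as possible subject to $\#I\ge2L$ and $\fm(I)\ge\delta$. Stop once every $Q$ with $\Psi_A(Q)\le2^r$ is covered. We obtain $O(2^r/\delta)$ intervals, of total mass $O(2^r)$.

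Each interval $I$ consists of its last $2L$ elements and an initial part $I'$ with $\fm(I')<\delta$. Thus $\fm(I)\ll L$, and Lemma~\ref{lem:B}(ii) gives $Z(I)\le Z(I')+O(L)$. By \eqref{eq:Z},
\begin{equation}\label{eq:Ysq}
Y(I)^2\ll L\big(Z(I)+\fm(I)\big)+Z(I')\big(Z(I')-1\big).
\end{equation}

Let $I_1,\dots,I_K$ be either the odd-numbered or the even-numbered intervals. Apply Lemma~\ref{lem:mart} to them, both for $f$ and for the function $1$. Put
\begin{gather*}
\mathsf V=\sum_k\big(D_k^2+\E(D_k^2\mid\cG_{k-1})\big),\\
P_k=Z(I_k')\big(Z(I_k')-1\big)+\big(Y(I_k)-D_k\big)^2 .
\end{gather*}
By \eqref{eq:Ysq} and \eqref{eq:Z}, we have $\mathsf V\ll L2^r+\mathsf V'$, where
\[
\mathsf V'=L\Big|\sum_kY^1(I_k)\Big|+L\sum_k\big|\E(Y^1(I_k)\mid\cG_{k-1})\big|+\sum_k\big(P_k+\E(P_k\mid\cG_{k-1})\big).
\]
By \eqref{eq:var}, \eqref{eq:rare} and Lemma~\ref{lem:mart},
\[
\E\mathsf V'\ll L2^{r/2}+L2^r\delta^{-1}2^{-\eta L}+2^r\delta^{1/4}\ll2^rr^{-2}.
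\]
So there is a constant $C_1$ such that $\mathsf V\le C_1L2^r$ outside a set of measure $O(r^{-2})$.

We now use the self-normalized inequality of Bercu and Touati \cite{BT}. Since $e^{x-x^2/2}\le1+x+x^2/2$ for all real $x$, the process
\[
\exp\Big(t\sum_{k\le K'}D_k-\frac{t^2}2\sum_{k\le K'}\big(D_k^2+\E(D_k^2\mid\cG_{k-1})\big)\Big)
\]
is a supermartingale in $K'$, for each real $t$. Hence the event that $\max_{K'}|\sum_{k\le K'}D_k|>x$ and $\mathsf V\le y$ has probability at most $2e^{-x^2/2y}$. Take $y=C_1L2^r$ and $x=C_2L2^{r/2}$ with $C_2$ large. The bound is then $O(r^{-2})$. By Lemma~\ref{lem:mart} and Chebyshev's inequality, all partial sums of $Y(I_k)-D_k$ are at most $2^{r/2}$ in modulus, outside a set of measure $O(r^{-2})$.

By the Borel--Cantelli lemma, for a.e.\ $\theta$ and all large $r$, the error is $O(L2^{r/2})$ at the endpoints of all the intervals. Here the indices $j<L$ contribute $O(L)$. The main term grows by $O(L)$ across each interval, so by monotonicity the same bound holds for all $Q$ with $\Psi_A(Q)\le2^r$. Choosing $r$ with $2^{r-1}<\Psi_A(Q)\le2^r$ proves (a).
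\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Apply \eqref{eq:var} to $\psi\one_{[1,Q]}$. By \eqref{eq:growth} we have $U\ll\Psi$ for large $Q$, so the error has second moment $O(\Psi^{2-\eta})$. The increments $w_\psi(q)$ are bounded, so there are $Q_k$ with $\Psi_\psi(Q_k)=k^{4/\eta}+O(1)$. The error at $Q_k$ exceeds $\Psi_\psi(Q_k)^{1-\eta/4}$ with probability $O(k^{-2})$. Between $Q_k$ and $Q_{k+1}$ the main term grows by $O(\Psi_\psi(Q_k)^{1-\eta/4})$. The first claim follows from the Borel--Cantelli lemma and monotonicity.

If $\psi(q)=O(q^{-1/d})$, then $U\ll1$. Applying \eqref{eq:var} to $\psi\one_{(Q,Q']}$, the error over any range $Q<q\le Q'$ has second moment $O(\Psi_\psi(Q')-\Psi_\psi(Q))$. For sums of non-negative terms whose main terms have bounded increments, this implies the almost sure bound $O(\Psi^{1/2}(\log\Psi)^{3/2+\delta})$, by \cite[Lemma~1.5]{Ha}.
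\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Here $N=1$, and $\fm_j\to0$ because $A$ has density zero. Let $\delta=\delta(Q)\to0$ and $L=\lceil1/\delta\rceil$. If $\delta$ tends to $0$ slowly enough, there is $j_*\ge L$ with $j_*=o(\Psi^{1/2})$ and $\fm_j\le\delta^4$ for all $j\ge j_*$.

Cut the complete dyadic blocks from $j_*$ up to $\log_2Q$ alternately into intervals $I_k$ with $\delta\le\fm(I_k)\le2\delta$ and gaps of $2L$ integers. This leaves a remainder of mass $O(\delta)$. There are $K\ll\Psi/\delta$ intervals, and the gaps have total mass $O(\delta^2\Psi)$. By \eqref{eq:var} and Lemma~\ref{lem:mart},
\[
\Big\|\mathrm{Err}-\sum_kD_k\Big\|_2=o(\Psi^{1/2}),\qquad\sum_k\|Y(I_k)-D_k\|_2^2=o(\Psi).
\]
Let $S_k$ be the sum of $f^2$ over the vectors counted by $Z_k=Z(I_k)$. Then
\[
|Y(I_k)^2-S_k|\ll Z_k(Z_k-1)+\delta Z_k+\delta^2,
\]
and the right side has mean $O(\delta^{5/4})$ by \eqref{eq:rare}. By \eqref{eq:var} for the test function $f^2$, we have $\Psi^{-1}\sum_kS_k\to\lambda(f^2)$ in $L^2$. It follows that $\Psi^{-1}\sum_kD_k^2\to\lambda(f^2)$ in $L^1$. Also $\max_kY(I_k)^2\ll1+\sum_kZ_k(Z_k-1)$, so $\Psi^{-1}\E\max_kD_k^2\to0$.

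These two properties imply that $\Psi^{-1/2}\sum_kD_k$ converges in law to the centred Gaussian of variance $\lambda(f^2)$, by McLeish's martingale central limit theorem \cite[Thm.~2.3]{Mc}. The limit has no atom at $0$, so $\Psi^{-1/2}\mathrm{Err}$ cannot tend to $0$ on a set of positive measure.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:best} and~\ref{thm:psi}]
The expected number of $\bv\in\cV$ with $q\in A\cap[1,Q]$ and $\|\disp(\theta,\bv)\|\le r_0$ is $O(\Psi_A(Q))$. This settles the case of bounded $\Psi_A$.

Otherwise, Theorem~\ref{thm:main}(a) with $f=1$ gives assertion (1) of Theorem~\ref{thm:best}. Apply it also to a countable family of test functions which is uniformly dense in the compactly supported continuous functions, and to such a family in the first two variables alone. This gives (2) and (3) with $\EE_n$ in place of $\XX_d$ and $\lambda/c$ in place of $\mu^{(\infty)}$. Now project to $\XX_d$. The image of $\lambda/c$ does not depend on $A$, and taking $A=\N$ shows that it is the measure $\mu^{(\infty)}$ of \cite{SW}.

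Theorem~\ref{thm:psi} follows in the same way from Theorem~\ref{thm:main}(b), since $m_\EE$ projects to the invariant probability measure on $\XX_d$.
\end{proof}

\end{document}
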